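# The Böhm–Ştefan theorem from an extra codegeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhm and Ştefan construct a para-cocyclic object from a distributive law of monads and two coefficient maps. We prove their theorem by factoring the para-cocyclic operator as the last coface followed by an extra codegeneracy. The hypotheses are used only in degree zero, and the relations in all degrees follow from naturality and the cosimplicial identities. We also give a short proof of their isomorphism theorem for Galois extensions, valid for arbitrary bialgebroids.

## 1. The theorem and its known proofs

Let $(T,\mu,\eta)$ and $(S,m,u)$ be monads on a category $\mathcal M$; in [BS08] they are called $T_l$ and $T_r$. Let $\Pi:\mathcal M\to\mathcal C$ be a functor. We omit the object at which a natural transformation is evaluated whenever the composite determines it. The remaining data are as follows.

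- A *distributive law*, that is, a natural transformation $t:ST\to TS$ with
$$
t\circ u=Tu,\qquad t\circ m=Tm\circ t\circ St,\qquad t\circ S\eta=\eta,\qquad t\circ S\mu=\mu\circ Tt\circ t. \tag{D}
$$
- A natural transformation $i:\Pi T\to\Pi S$ with
$$
i\circ\Pi\eta=\Pi u,\qquad i\circ\Pi\mu=\Pi m\circ i\circ\Pi t\circ i. \tag{I}
$$
- A *transposition morphism*, that is, a morphism $w:SX\to TX$ with
$$
w\circ u=\eta,\qquad w\circ m=\mu\circ Tw\circ t\circ Sw. \tag{W}
$$

The objects $Z^n=\Pi T^{n+1}X$ form a cosimplicial object, with
$$
d_k=\Pi T^k\eta:Z^{n-1}\to Z^n,\qquad s_k=\Pi T^k\mu:Z^{n+1}\to Z^n\qquad(0\le k\le n).
$$
Define $t_n:ST^n\to T^nS$ by $t_0=1$ and $t_{n+1}=Tt_n\circ t$. The main result of [BS08] is the following.

**Theorem A** ([BS08, Theorem 1.10]). *The operators*
$$
\tau_n=\Pi(T^nw\circ t_n)\circ i:Z^n\to Z^n \tag{1}
$$
*make $Z^\ast$ para-cocyclic. That is, with $1\le k\le n$ in the middle two relations,*
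$$
\tau_nd_0=d_n,\qquad \tau_nd_k=d_{k-1}\tau_{n-1},\qquad \tau_ns_k=s_{k-1}\tau_{n+1},\qquad \tau_ns_0=s_n\tau_{n+1}^2. \tag{2}
$$
*If $w_1:SX_1\to TX_1$ is another transposition morphism and $f:X\to X_1$ satisfies $Tf\circ w=w_1\circ Sf$, then $\Pi T^{\ast+1}f$ is a morphism of para-cocyclic objects.*

None of $t$, $i$, $w$, $\tau_n$ is required to be invertible. Passing to opposite categories gives the comonad version, [BS08, Theorem 1.23].

**Known proofs.** Böhm and Ştefan verify the four families (2) separately, using string diagrams in degree $n$. Units and multiplications are moved through $i$, through $n$ copies of $t$, and through $w$. The same argument is used in [BS12], and the construction is developed further in [KKS]. Garner, Lack and Slevin [GLS] give a conceptual proof. It uses décalage comonads and a lax 2-categorical version of Hochschild homology, in which the construction becomes a cap product.

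**What is new.** We make $TX$ an $S$-algebra, observe that $i$ turns any $S$-action into an extra codegeneracy $c$, and obtain
$$
\tau_n=c_n\,d_{n+1}.
$$
The original proof is not long, so the gain lies mainly in what has to be checked.

1. The maps $w$ and $i$ are treated separately, by calculations that do not involve $n$. No unit or multiplication is moved through $t_n$.
2. All four families (2) come from one operation, composition with the last coface. In particular, $\tau_{n+1}^2$ is never expanded.
3. No string diagrams or 2-categories are needed, and no result is quoted apart from the cosimplicial identities.

The ingredients are classical. The lifting of $T$ to $S$-algebras is due to Beck [Be]. The action on $TX$ goes back to Burroni [Bu]; it appears in [BS08, Proposition 1.9] but is not used there to prove Theorem A. Extra degeneracies were used to describe such structures by Dwyer and Kan [DK]; see also [Ge, §1]. In [BS12], lifted (co)monads describe the cyclic dual under invertibility assumptions, with Theorem A as an input. Our contribution is to derive Theorem A itself from these ingredients. We prove everything we need of them.

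## 2. Proof of Theorem A

For $f:SA\to B$ put $f'=Tf\circ t:STA\to TB$. Composing the four axioms (D) with $Tf$ and using naturality gives
$$
\begin{aligned}
&\text{(a)}\ \ f'\circ u=T(f\circ u), &\qquad&\text{(b)}\ \ f'\circ m=g'\circ S(f')\ \text{ whenever }\ f\circ m=g\circ Sf,\\
&\text{(c)}\ \ f'\circ S\eta=\eta\circ f, &&\text{(d)}\ \ f'\circ S\mu=\mu\circ f''.
\end{aligned}
$$
In (b), $g:SB\to B$ is any morphism satisfying the stated condition, and both sides equal $Tg\circ TSf\circ t\circ St$.

From now on, *algebra* means $S$-algebra. If $(Y,a)$ is an algebra, then (a)–(d) with $f=g=a$ say that $(TY,a')$ is an algebra and that $\eta_Y$ and $\mu_Y$ are algebra maps. By naturality of $t$, the functor $T$ preserves algebra maps. This is Beck's lifting.

### Step 1. The map $w$ makes $TX$ an algebra

Put $\varrho=\mu\circ w':STX\to TX$. The second axiom in (W) then reads $w\circ m=\varrho\circ Sw$. Rules (a), (c), (d), (b) for $f=w$ give, in that order,
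$$
\begin{aligned}
\varrho\circ u&=\mu\circ T\eta=1, &\qquad \varrho\circ S\eta&=\mu\circ\eta\circ w=w,\\
\varrho\circ S\mu&=\mu\circ\mu\circ w''=\mu\circ\varrho', & \varrho\circ m&=\mu\circ\varrho'\circ S(w')=\varrho\circ S\varrho .
\end{aligned}
$$
The third identity uses $\mu\circ\mu=\mu\circ T\mu$, and the fourth uses the third. Thus $(TX,\varrho)$ is an algebra and $\mu_X$ is an algebra map.

Consequently every $T^{n+1}X$ is an algebra. In the cosimplicial object $T^{\ast+1}X$, *all codegeneracies and all cofaces except possibly the last one are algebra maps*.

### Step 2. The map $i$ turns an action into an extra codegeneracy

For any algebra $(Y,a)$ put
$$
c_Y=\Pi a\circ i:\Pi TY\to\Pi Y .
$$
This is natural with respect to algebra maps. By (I), the algebra laws and naturality of $i$,
$$
\begin{aligned}
c_Y\circ\Pi\eta&=\Pi(a\circ u)=1,\\
c_Y\circ\Pi\mu&=\Pi(a\circ Sa)\circ i\circ\Pi t\circ i=\Pi a\circ i\circ\Pi(Ta\circ t)\circ i=c_Y\circ c_{TY}.
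\end{aligned}\tag{3}
$$
Write $c_n:Z^{n+1}\to Z^n$ for the case $Y=T^{n+1}X$, whose action is $T^n\varrho\circ t_n$. Since $\varrho\circ S\eta=w$, naturality of $i$ and $t_n$ gives $c_nd_{n+1}=\tau_n$.

### Step 3. Compose with the last coface

In the left column below, the first and last relations are (3). The other three express naturality of $c$ for the algebra maps found in Step 1.

Compose each relation on the right with the last coface. The cosimplicial identities
$$
d_kd_n=d_{n+1}d_k,\qquad s_kd_{n+2}=d_{n+1}s_k\quad(0\le k\le n),\qquad s_{n+1}d_{n+2}=1
$$
turn the left column into the right column.

| Relation for $c$ | After composing with the last coface |
|---|---|
| $c_nd_0=1$ | $\tau_nd_0=d_n$ |
| $c_nd_k=d_{k-1}c_{n-1}\quad(1\le k\le n)$ | $\tau_nd_k=d_{k-1}\tau_{n-1}$ |
| $c_ns_k=s_{k-1}c_{n+1}\quad(1\le k\le n)$ | $\tau_ns_k=s_{k-1}\tau_{n+1}$ |
| $c_ns_{n+1}=s_nc_{n+1}$ | $c_n=s_n\tau_{n+1}$ |
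| $c_ns_0=c_nc_{n+1}$ | $\tau_ns_0=c_n\tau_{n+1}$ |

The last two rows give $\tau_ns_0=s_n\tau_{n+1}^2$, so (2) holds. The assertion about $f:X\to X_1$ follows from (1) and naturality of $\eta$, $\mu$, $i$ and $t_n$. ∎

## 3. What the proof shows

The maps $c_{n-1},s_0,\dots,s_{n-1}:Z^n\to Z^{n-1}$ and $d_0,\dots,d_n:Z^n\to Z^{n+1}$ are the faces and degeneracies of a two-sided bar construction for the lifted monad $T$. Its left module is $TX$. Its right module is the functor $Y\mapsto\Pi Y$, with the action (3). Because $TX$ is free as a $T$-module in $\mathcal M$, there is one more map $d_{n+1}$, and this produces $\tau_n$.

For example, let $R\to A$ be a ring map. On $R$-bimodules take $T=A\otimes_R-$, $S=-\otimes_RA$ and $\Pi Y=Y/[R,Y]$, with $t$ the associativity isomorphism and $i$ the flip. Step 1 makes $Y=A\otimes_RX$ an $A$-bimodule. The bar construction is the relative Hochschild complex with coefficients in $Y$, and
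$$
c_n(a_0\otimes\dots\otimes a_n\otimes y)=a_1\otimes\dots\otimes a_n\otimes ya_0 .
$$
The operator $\tau_n$ is this Hochschild face evaluated at $y=1\otimes x$.

Step 3 does not mention $S$, $t$, $i$ or $w$. It therefore applies to any lifting of the monad $T$ along a functor $U:\mathcal A\to\mathcal M$, monadic or not. One needs only a right action of the lifted monad on $\Pi U$ and a lift of the $T$-module $(TX,\mu_X)$.

## 4. The Galois isomorphism

The main isomorphism theorem of [BS08] extends a theorem of Jara and Ştefan [JS] to bialgebroids. Its proof there uses a pentagon identity and two families of explicit isomorphisms, and then checks the faces, degeneracies and cyclic operator separately. We replace these steps by one monoidal functor.

The cyclic module of a coring appears in [Ra]. Maszczyk and Sütlü [MS] pass through the Galois coring for coalgebra-Galois extensions. The view of anti Yetter–Drinfel'd coefficients as traces comes from [Ka, HKS, Ko]. The argument below combines these ideas, and needs no Hopf condition for the isomorphism.

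**Setting.** Let $(B,\xi,\zeta,\Delta,\epsilon)$ be a right bialgebroid over $R$, and write $\Delta b=b^{(1)}\otimes b^{(2)}$. A right $B$-module is an $R$-bimodule via $r\cdot v\cdot r'=v\zeta(r)\xi(r')$. Right $B$-modules form a monoidal category under $\otimes_R$ [Sch, Theorem 5.1]. The action on a tensor product is diagonal, and the unit is $R$ with action $r\triangleleft b=\epsilon(\xi(r)b)$. In this category $(B,\Delta,\epsilon)$ is a coalgebra.

Let $A$ be a right $B$-comodule algebra. Its coaction $a\mapsto a^{[0]}\otimes a^{[1]}\in A\otimes_RB$ is unital and multiplicative, and has the standard properties
$$
(rar')^{[0]}\otimes(rar')^{[1]}=a^{[0]}\otimes\xi(r)a^{[1]}\xi(r'),\qquad ra^{[0]}\otimes a^{[1]}=a^{[0]}\otimes\zeta(r)a^{[1]}. \tag{4}
$$
Let $A_0$ be the subalgebra of coinvariants. Assume that $A_0\subseteq A$ is *Galois*, meaning that
$$
\mathrm{can}:A\otimes_{A_0}A\to A\otimes_RB,\qquad a\otimes a'\mapsto aa'^{[0]}\otimes a'^{[1]}
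$$
is bijective. Write $\mathrm{can}^{-1}(1\otimes b)=b^{\{-\}}\otimes b^{\{+\}}$.

For $r\in R$ and $s\in A_0$, the elements $rs$ and $sr$ have the same coaction $s\otimes\xi(r)$, so they are equal. The coaction is also $A_0$-bilinear. Hence the $R$-bimodule structure and the coaction descend to $M=A/[A_0,A]$.

Let $Z_\ast(A/A_0)$ be the relative cyclic module. In degree $n$ it is $A^{\otimes_{A_0}(n+1)}$ modulo commutators with $A_0$. Its operators multiply cyclically adjacent factors, insert $1$, and move the last factor to the front.

**Theorem B** (for $\times_R$-Hopf algebras, [BS08, Proposition 2.23 and Theorem 2.26]).

1. *The formula $b\triangleright\bar a=\overline{b^{\{+\}}ab^{\{-\}}}$ defines a left $B$-action on $M$. The modules $B^{\otimes_R(n+1)}\otimes_BM$, with faces and degeneracies induced by $\epsilon$ and $\Delta$ and with the operator*
$$
(b_0\otimes\dots\otimes b_n)\otimes x\mapsto(b_nx^{[1]}\otimes b_0\otimes\dots\otimes b_{n-1})\otimes x^{[0]},
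$$
*form a cyclic module isomorphic to $Z_\ast(A/A_0)$.*

2. *Suppose that $B$ is a $\times_R$-Hopf algebra, meaning that*
$$
\vartheta:B\otimes_{R^{op}}B\to B\otimes_RB,\qquad b\otimes b'\mapsto bb'^{(1)}\otimes b'^{(2)}
$$
*is bijective, where the domain is balanced by $b\zeta(r)\otimes b'=b\otimes\zeta(r)b'$. Write $\vartheta^{-1}(1\otimes b)=b_-\otimes b_+$. Then $M$ is a stable anti Yetter–Drinfel'd module:*
$$
\zeta(r)\triangleright x=xr,\qquad\xi(r)\triangleright x=rx,\qquad x^{[1]}\triangleright x^{[0]}=x, \tag{5}
$$
$$
(b\triangleright x)^{[0]}\otimes(b\triangleright x)^{[1]}={b^{(1)}}_+\triangleright x^{[0]}\otimes b^{(2)}x^{[1]}{b^{(1)}}_- . \tag{6}
$$

**Proof.** For an $A$-bimodule $P$ put $\operatorname{Tr}P=P/[A,P]$, and write $[p]$ for the class of $p$. For an $A$-coring $C$, the modules $\operatorname{Tr}(C^{\otimes_A(n+1)})$ form a cyclic module under counit, coproduct and rotation.

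For the Sweedler coring $C=A\otimes_{A_0}A$, with grouplike generator $g=1\otimes1$, this cyclic module is $Z_\ast(A/A_0)$. The identification is $a_0\otimes\dots\otimes a_n\mapsto[a_0g\otimes\dots\otimes a_ng]$. In degree zero its inverse is $[a\otimes a']\mapsto\overline{a'a}$.

*The monoidal functor.* For a right $B$-module $V$, make $FV=A\otimes_RV$ an $A$-bimodule by
$$
a''(a\otimes v)a'=a''aa'^{[0]}\otimes va'^{[1]} .
$$
This is well defined by (4). We have $FR\cong A$ by counitality. Cancelling the middle copy of $A$ gives
$$
FV\otimes_AFV'\cong F(V\otimes_RV'),\qquad(a\otimes v)\otimes(1\otimes v')\mapsto a\otimes v\otimes v'.
$$
This map is right $A$-linear by coassociativity. These isomorphisms are associative and unital, as one sees on tensor products of the generators $1\otimes v$. So $F$ is monoidal and $FB$ is an $A$-coring.

The map $\mathrm{can}$ is a bimodule isomorphism onto $FB$, and it sends the grouplike generator $g$ to the grouplike element $1\otimes1$. It is therefore an isomorphism of corings.

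*The trace of $F$.* Left multiplication on the factor $B$ of $FB$ commutes with the $A$-actions. Thus $\operatorname{Tr}FB$ is a left $B$-module. Identify it with $M$ through $\mathrm{can}$. Then
$$
\bar a=[a\otimes1],\qquad b\triangleright\bar a=[a\otimes b]=\overline{b^{\{+\}}ab^{\{-\}}},
$$
which is the stated action. Since $FV\cong V\otimes_BFB$ and tensor products preserve cokernels, there is a natural isomorphism
$$
V\otimes_BM\cong\operatorname{Tr}FV,\qquad v\otimes\bar a\mapsto[a\otimes v]. \tag{7}
$$

The flip $\operatorname{Tr}(FV\otimes_AFV')\to\operatorname{Tr}(FV'\otimes_AFV)$ sends $[(a\otimes v)\otimes(1\otimes v')]$ to $[(1\otimes v')a\otimes(1\otimes v)]$. Under (7) it becomes the map
$$
(V\otimes_RV')\otimes_BM\to(V'\otimes_RV)\otimes_BM,\qquad(v\otimes v')\otimes x\mapsto(v'x^{[1]}\otimes v)\otimes x^{[0]}. \tag{8}
$$
In particular, (8) is well defined.

*Part 1.* We have obtained
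$$
Z_n(A/A_0)\cong\operatorname{Tr}\big((FB)^{\otimes_A(n+1)}\big)\cong\operatorname{Tr}F\big(B^{\otimes_R(n+1)}\big)\cong B^{\otimes_R(n+1)}\otimes_BM .
$$
The first isomorphism is cyclic because it comes from an isomorphism of corings. The other two respect counits and coproducts by naturality. By (8) with $V=B^{\otimes_Rn}$ and $V'=B$, they carry rotation to the stated operator.

*Part 2.* The identities (5) are the following equalities in $\operatorname{Tr}FB$:
$$
\begin{gathered}
[a\otimes\zeta(r)]=[ar\otimes1],\qquad[a\otimes\xi(r)]=[(a\otimes1)r]=[ra\otimes1],\\
[a^{[0]}\otimes a^{[1]}]=[(1\otimes1)a]=[a\otimes1].
\end{gathered}
$$
For (6), apply (8) with $V=V'=B$ to $(1\otimes1)\otimes(b\triangleright x)=(b^{(1)}\otimes b^{(2)})\otimes x$. This gives
$$
\big((b\triangleright x)^{[1]}\otimes1\big)\otimes(b\triangleright x)^{[0]}=\big(b^{(2)}x^{[1]}\otimes b^{(1)}\big)\otimes x^{[0]}. \tag{9}
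$$
The map $\vartheta$ is $B$-bilinear, for the diagonal right action on its target. By the first identity in (5), we may follow $\vartheta^{-1}\otimes_BM$ by the flip to obtain
$$
(B\otimes_RB)\otimes_BM\to M\otimes_RB,\qquad(b\otimes b')\otimes x\mapsto b'_+\triangleright x\otimes bb'_- .
$$
This map carries (9) to (6). ∎

## References

- [Be] J. Beck, *Distributive laws*, Lecture Notes in Math. 80 (1969), 119–140.
- [BS08] G. Böhm, D. Ştefan, *(Co)cyclic (co)homology of bialgebroids: an approach via (co)monads*, Comm. Math. Phys. 282 (2008), 239–286; arXiv:0705.3190.
- [BS12] G. Böhm, D. Ştefan, *A categorical approach to cyclic duality*, J. Noncommut. Geom. 6 (2012), 481–538.
- [Bu] É. Burroni, *Algèbres non déterministiques et D-catégories*, Cahiers Topologie Géom. Différentielle 14 (1973).
- [DK] W. G. Dwyer, D. M. Kan, *Normalizing the cyclic modules of Connes*, Comment. Math. Helv. 60 (1985), 582–600.
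- [GLS] R. Garner, S. Lack, P. Slevin, *Hochschild homology, lax codescent, and duplicial structure*, Ann. K-Theory 3 (2018), 1–31.
- [Ge] E. Getzler, *The Dold–Kan theorem for paracyclic modules*, arXiv:2602.08158.
- [HKS] M. Hassanzadeh, M. Khalkhali, I. Shapiro, *Monoidal categories, 2-traces, and cyclic cohomology*, arXiv:1602.05441.
- [JS] P. Jara, D. Ştefan, *Cyclic homology of Hopf Galois extensions and Hopf algebras*, arXiv:math/0307099.
- [Ka] D. Kaledin, *Trace theories and localization*, Contemp. Math. 643 (2015).
- [Ko] N. Kowalzig, *Centres, trace functors, and cyclic cohomology*, arXiv:2012.13790.
- [KKS] N. Kowalzig, U. Krähmer, P. Slevin, *Cyclic homology arising from adjunctions*, Theory Appl. Categ. 30 (2015), 1067–1095.
- [MS] T. Maszczyk, S. Sütlü, *Inertial Hopf-cyclic homology*, arXiv:1712.10240.
- [Ra] B. Rangipour, *Cyclic cohomology of corings*, J. K-Theory 4 (2009).
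- [Sch] P. Schauenburg, *Bialgebras over noncommutative rings and a structure theorem for Hopf bimodules*, Appl. Categ. Structures 6 (1998), 193–222.
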